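\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\ms}{\par\medskip}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\bigskip\noindent}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\M}{\widetilde{M}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\at}{\widetilde{\alpha}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
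\begin{document}
\title[Non-contributing roots of Bernstein-Sato polynomials]
{Roots of Bernstein-Sato polynomials not detected by $D$-modules generated by rational powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f$ be a holomorphic germ in $n$ variables, and $-\al$ a root of multiplicity $m$ of its Bernstein-Sato polynomial. We prove that $f^{-\al}$ and $f^{-\al+1}$ generate different $D$-modules whenever $\al+m\ges n-1$. This is optimal for every $m$ and every positive rational $\al$ other than $1$ and the numbers $1-1/q$: we construct counterexamples with isolated singularities in the least dimension that the inequality allows. For $\al=1-1/q$ one more variable suffices. It is necessary if $q=2$, and for every $q$ among Newton non-degenerate polynomials. We also bound, in an asymptotically optimal way, how far the exponent must be lowered before the $D$-module changes.
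\end{abstract}
\maketitle

\centerline{\bf Introduction}
\par\bigskip\noindent
Let $f$ be a nonzero holomorphic germ on $(\C^n,0)$ with $f(0)=0$. It may be non-reduced, and its singular locus is arbitrary. Let $\D$ be the ring of germs of differential operators, $b_f(s)$ the local Bernstein-Sato polynomial, and $-\at_f$ the largest root of $b_f(s)/(s+1)$. The number $\at_f>0$ is the minimal exponent. As $\al$ runs through a class modulo $\Z$, the modules $\D f^{-\al}$ form an increasing chain, which can jump only where $b_f(-\al)=0$. Budur and Walther asked for the converse.
\msn
{\bf Question 1.} If $b_f(-\al)=0$, is the inclusion $\D f^{-\al+1}\subset\D f^{-\al}$ strict?
\ms
When it is strict, we say that the root {\it contributes}. The root $-1$ always does, so we assume $\al\ne1$ throughout.

M.~Saito \cite{Sa4} computed $\D f^{-\al}/\D f^{-\al+1}$ in terms of vanishing cycles, see (1.1.2) below. He deduced that a root contributes if the logarithm $N$ of the unipotent monodromy is strict for a certain filtration $G$, or if the multiplicity of the root equals the order of nilpotence of $N$. He also found non-contributing simple roots in three variables, such as $-13/30$. Davis, L\H{o}rincz and Yang \cite[Corollary~1.3]{DLY} proved that $-\at_f$ contributes. L\H{o}rincz and Yang \cite{LY} gave a sufficient condition involving the pole orders of the Archimedean zeta function and the $b$-functions of powers of $f$.

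Our aim is to decide what follows from the dimension, the root and its multiplicity alone. Define the {\it delay} of a root $-\al$ by
$$\de:=\min\bigl\{k\in\N\mid\D f^{-\al-k}\ne\D f^{-\al+1}\bigr\}.$$
The root contributes if and only if $\de=0$.
\msn
{\bf Theorem 1.} {\it Let $-\al$ be a root of $b_f(s)$ with multiplicity $m$ and delay $\de\ges1$. Then
$$\al+m+\de\les n-\at_f.\leqno(1)$$
In particular, every root with $\al+m\ges n-1$ contributes.}
\ms
For comparison, all roots satisfy $\al+m-1\les n-\at_f$ by \cite{Sa3}. So a root contributes as soon as it is within less than $2$ of that bound.
\msn
{\bf Corollary 1.} {\it All roots contribute if $\at_f\ges n/2-1$, for instance if $n=2$, or if $n\les4$ and $f$ is log canonical. For $n=3$, a non-contributing root is simple and lies in $(-1,0)$.}
\ms
For $\al\in\Q_{>0}\setminus\{1\}$ and $m\ges1$, let $n(\al,m)$ be the least number of variables in which $-\al$ occurs as a non-contributing root of multiplicity $m$. Adding unused variables, we see that it then occurs in every larger dimension. Our main result is the following.
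\msn
{\bf Theorem 2.} {\it {\rm(i)} If $\al$ is not of the form $1-1/q$ with $q\in\Z_{\ges2}$, then
$$n(\al,m)=\lfloor\al\rfloor+m+2.\leqno(2)$$
That is, counterexamples to Question~$1$ with given $(n,\al,m)$ exist if and only if $\al+m<n-1$.

\noindent{\rm(ii)} We have $n(1/2,m)=m+3$.

\noindent{\rm(iii)} If $\al=1-1/q$ with $q\ges3$, then $m+2\les n(\al,m)\les m+3$. Among Newton non-degenerate polynomials the least number of variables is $m+3$.

\noindent In each case the upper bound is realized by a Newton non-degenerate polynomial with an isolated singularity.}
\ms
Thus every negative rational number other than $-1$ is a non-contributing root, with any prescribed multiplicity. For example, $b_f(-2)=0$ is compatible with $\D f^{-2}=\D f^{-1}$ exactly when $n\ges5$. The classification is complete for non-degenerate polynomials. For general germs we have not been able to decide between the two values in (iii), see Remark~(4.3).

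The dependence of (1) on the delay is also asymptotically optimal.
\msn
{\bf Theorem 3.} {\it Let $\al\in\Q_{>0}$ have denominator $q\ges2$, and let $m,\de\ges1$. If
$$\al+\de\les(1-1/q)(n-m),\leqno(3)$$
then there is a Newton non-degenerate polynomial in $n$ variables with an isolated singularity for which $-\al$ is a root of multiplicity $m$ and delay $\de$.}
\ms
For fixed $n,m,\de$, the numbers $\al$ which occur therefore form a dense subset of the interval $(0,n-m-\de)$.

Theorem~1 combines Saito's formula with his method of bounding generating levels by duality \cite{Sa3}, see also \cite{MP}. Most of the work lies in the examples. We compute $N$ and $G$ exactly for a class of isolated singularities, using the $\Gamma$-series of \cite{GZK} with a nilpotent parameter as in \cite{St}, \cite{BH}. The proof of Theorem~3 follows the idea of \cite[Example~4.2]{Sa4}: a monomial above the Newton boundary lowers the $G$-level of part of a Jordan block without moving its generator. To reach (2) for every $\al$, we work with several blocks. One of them is lowered completely, and a cancellation between two monomials keeps the generator of the next one in place.

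Section~1 collects the results that we quote. Section~2 computes the filtration $G$, and Section~3 deduces the theorems. Section~4 contains a numerical example and some remarks.

\sect{\S1. Preliminaries}
We fix notation and state the known results used later.
\msn
{\bf 1.1. Filtration $G$.} Let $B_f=\bigoplus_{i\ges0}\OO\,\dd_t^if^s$ be the direct image of $\OO$ under the graph embedding, with $s=-\dd_tt$. Let $V$ be the Kashiwara-Malgrange filtration. For $\be\in(0,1]$, the operator $N=s+\be$ is nilpotent on $\Gr_V^\be B_f$. Put
$$\M^\be=\Gr_V^\be B_f\quad(\be<1),\qquad\M^1=\Gr_V^1B_f/{\rm Ker}\,N.$$
The modules $t^{-j}\D[s]f^s$ induce a finite increasing filtration $G$ of $\M^\be$ by $N$-stable $\D$-submodules, with $G_{-1}=0$. By \cite[(1.3.7), (1.4.5)]{Sa4}, the multiplicity of $-\be-j$ as a root of $b_f(s)/(s+1)$ is
$$\min\{k\in\N\mid N^k\Gr^G_j\M^\be=0\}.\leqno(1.1.1)$$
We always write $\al=\be+j$ with $\be\in(0,1]$ and $j\in\N$. By \cite[Theorem~1 and Proposition~1]{Sa4},
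$$\D f^{-\al}/\D f^{-\al+1}\cong\Gr^G_j(\M^\be/N\M^\be)\qquad(\al\ne1).\leqno(1.1.2)$$
\msn
{\bf 1.2. Hodge filtration.} Let $F$ be the filtration on $\M^\be$ induced by $F_pB_f=\bigoplus_{i\les p}\OO\,\dd_t^if^s$. Since $t^pF_pB_f\subset\OO[s]f^s$, we have $F_p\M^\be\subset G_p\M^\be$.

Up to a shift of $F$, the sum of the $(\M^\be,F)$ underlies the mixed Hodge module of vanishing cycles, and $N$ is a morphism to its Tate twist. Strictness of morphisms \cite{Sa1} gives
$$F_p\M^\be\cap N^k\M^\be=N^kF_{p-k}\M^\be.\leqno(1.2.1)$$
For a filtered module $L$, consider the graded de Rham complex
$$K_p(L)=\bigl[\Gr^F_{p-n}L\to\cdots\to\Omega^{n-1}\otimes\Gr^F_{p-1}L\to\Omega^n\otimes\Gr^F_pL\bigr].$$
Duality of mixed Hodge modules is exact and commutes with these complexes. The vanishing cycles are self-dual, the eigenvalues being inverted, see \cite{Sa1}, \cite{Sa2} and also \cite{Sa3}, \cite{MP}. In our indexing this gives the following. Let $\be'\in(0,1]$ with $\be+\be'\in\Z$, and let $L=N^k\M^\be$ have the induced filtration. Then there is a filtered quotient $L'$ of $\M^{\be'}$ such that
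$$K_p(L)\text{ is Grothendieck dual to }K_{p'}(L')\quad\text{if }\ (\be+p)+(\be'+p')=n.\leqno(1.2.2)$$
For an isolated singularity and $k=0$, this is the symmetry of the spectrum.
\msn
{\bf 1.3. Isolated singularities.} Suppose that $f$ has an isolated singularity. On the Brieskorn lattice $H''=\Omega^n/\ddd f\wedge\ddd\Omega^{n-2}$ we have $t[\omega]=[f\omega]$ and $\dd_t^{-1}[\ddd\eta]=[\ddd f\wedge\eta]$. Let $\G=H''[\dd_t]$ be the Gauss-Manin system, and $\Ht''=\sum_k(\dd_tt)^kH''$ the saturation. We have $V^\ga\G\subset H''$ for $\ga\gg0$. Put
$$H^\be=\Gr_V^\be\G,\qquad G_jH^\be=\Gr_V^\be(\dd_t^j\Ht'').$$
The space $H^\be$ is the generalized $e^{-2\pi i\be}$-eigenspace of the monodromy on the vanishing cohomology. The triple $(\M^\be,N,G)$ is the direct image of $(H^\be,N,G)$ from the origin. So we may replace $\M^\be$ by $H^\be$ in (1.1.1) and (1.1.2), see \cite{Ma}, \cite[(6)]{Sa4}, \cite{Sa5}.

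By the Thom-Sebastiani theorem \cite{SS}, the pair $H''\subset\G$ for $f+x_{n+1}^2$ is that for $f$, with the same $\dd_t$ and with $\dd_tt$ increased by $1/2$. Hence a root $-\al$ for $f$ with $\al>1$ gives the root $-\al-1/2$ for $f+x_{n+1}^2$, with the same multiplicity and delay.
\msn
{\bf 1.4. Newton polyhedra.} Let $f$ be a polynomial which is non-degenerate on the compact faces of its Newton polyhedron $\Pi$, in the sense of \cite{Ko}.

For $\be\in(0,1)$, we have $F_0\M^\be\ne0$ if and only if $\be$ is a jumping number of the multiplier ideals of $f$ at the origin \cite{BS}. By \cite{Ho}, this happens exactly when the boundary of $\be\Pi$ meets $\Z_{>0}^n$. Consequently
$$F_0\M^\be\ne0\ \Longrightarrow\ F_0\M^{k\be}\ne0\qquad(k\in\Z_{>0},\ k\be<1).\leqno(1.4.1)$$

Assume further that the singularity is isolated, that the compact faces are simplices, and that $\be$ has denominator $q\ges2$. Consider the pairs $(J,\sigma)$, where $\sigma$ is a compact face of dimension $|J|-1$ in a coordinate subspace ${\mathbb R}^J$. Let ${\rm vol}(\sigma)$ be the index in $\Z^J$ of the lattice spanned by its vertices. Let ${\rm den}(\sigma)$ be the common denominator of the linear form on ${\mathbb R}^J$ which is $1$ on $\sigma$. Varchenko's formula \cite{Va} gives
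$$\dim H^\be=\sum_{q\,\mid\,{\rm den}(\sigma)}(-1)^{n-|J|}\,{\rm vol}(\sigma)/{\rm den}(\sigma).\leqno(1.4.2)$$

\sect{\S2. The key proposition}
For a class of polynomials, we reduce the computation of $(H^\be,N,G)$ to linear inequalities. Here $\al$ has denominator $q\ges2$.
\msn
{\bf 2.1. The polynomials.} Let $e,r\ges1$, $R=r+1$ and $n=e+R$. Use coordinates $y=(x_0,\dots,x_e,z_1,\dots,z_r)$, and write $\one=(1,\dots,1)\in\Z^n$. For integers $a_l,d_i\ges2$, put
$$f_0=z_1^{a_1}+z_1z_2^{a_2}+\cdots+z_{r-1}z_r^{a_r}+z_r(x_0\cdots x_e)^{a_R}+x_0^{d_0}+\cdots+x_e^{d_e}.$$
Call the exponent vectors $A_1,\dots,A_R,E_0,\dots,E_e$, in this order. Up to a scalar, the only linear relation among them is
$$\textstyle\sum_lg_lA_l=\sum_iE_i/d_i,\qquad g_R=1/a_R,\quad g_l=-g_{l+1}/a_l.\leqno(2.1.1)$$
All its coefficients are nonzero, so any $n$ of the vectors form a basis. Put $\De=\sum g_l-\sum1/d_i$. Let $\ell_i$ be the linear form equal to $1$ on all these vectors except $E_i$. Then $\ell_i(E_i)=1+d_i\De$.

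For $c\in\Q^R$, write $A(c)=\sum c_lA_l$ and $|c|=\sum c_l$. Set
$$C=\bigl\{c\in[0,1)^R\mid A(c)\in\Z^n,\ |c|\in\al+\Z\bigr\}.$$
We consider $f=f_0+\sum_{b\in B}u_by^b$, with $B$ finite and $u_b\in\C$, under the following assumptions.
\msn
(a) The $d_i$ are prime to each other and to $a:=a_1\cdots a_R$, and $q$ does not divide $a_1\cdots a_rd_0\cdots d_e$.

\noindent(b) We have $\De>0$ and $C\ne\emptyset$.

\noindent(c) Each $b\in B$ is interior to the Newton polyhedron of $f_0$, and has all coordinates at least $2$.
\ms
The $\ell_i$ then have positive coefficients, and $\ell_i(b)>1$ for $b\in B$.

The condition $A(c)\in\Z^n$ means that $a_lc_l+c_{l+1}\in\Z$ for $l\les r$ and $a_Rc_R\in\Z$. Its solutions modulo $\Z^R$ form a cyclic group of order $a$, parametrized by $c_1$. On this group $|c|\equiv Sc_1$ modulo $\Z$, where
$$S=1-a_1+a_1a_2-\cdots+(-1)^ra_1\cdots a_r.$$
Hence
$$\#C=\gcd(S,a).\leqno(2.1.2)$$
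No $c\in C$ has a zero coordinate. Otherwise $c_R=0$, so that $a_1\cdots a_rc\in\Z^R$, which contradicts (a).
\msn
{\bf 2.2. Terms.} Let $\La=\C[\rho]/(\rho^{e+1})$. Given $c\in C$ and a tuple $\kk=(\nu_l,k_i,k_b)\in\Z^R\times\Z^{e+1}\times\N^B$, define its {\it exponent}, {\it level} and {\it coefficient} by
$$\aligned w&=A(c+\nu)-\textstyle\sum_ik_iE_i-\sum_bk_bb,\\
L&=|c+\nu|-\textstyle\sum_ik_i-\sum_bk_b\ \in\ \al+\Z,\\
\pi&=\prod_l\Gamma(c_l+\nu_l+g_l\rho)\prod_i\frac{(-1)^{k_i}}{\Gamma(1+k_i+\rho/d_i)}\prod_b\frac{(-u_b)^{k_b}}{k_b!}\ \in\ \La.\endaligned$$
The factors are expanded at $\rho=0$. The coefficient is a unit of $\La$ times $\rho^o\prod u_b^{k_b}$, where $o=\#\{i\mid k_i<0\}$. In particular it vanishes if all the $k_i$ are negative. For each $i$ we have
$$L=\ell_i(w)+k_id_i\De+\textstyle\sum_bk_b(\ell_i(b)-1).\leqno(2.2.1)$$

We call $\kk$ a {\it term of type $c$} if $w\in\Z_{>0}^n$ and $k_i\ges0$ for some $i$. By (2.2.1), terms have positive level, and only finitely many have level below a given bound. Let $P_{c,L}(w)\in\La$ be the sum of the coefficients of the terms of type $c$ with level $L$ and exponent $w$.
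\msn
{\bf 2.3. Proposition.} {\it Under {\rm(a), (b), (c)}, the polynomial $f$ is non-degenerate and has an isolated singularity at $0$. There is an isomorphism $H^\be\cong\La^C$ under which $N=-\De\rho$ and
$$G_jH^\be=\sum_{w\in\Z_{>0}^n}\La\cdot\bigl(P_{c,\be+j}(w)\bigr)_{c\in C}\qquad(j\in\Z).\leqno(2.3.1)$$
The factor indexed by $c$ is contained in $G_jH^\be$ if $|c|\les\be+j$.}
\msn
{\it Proof. Step 1: the singularity.} By (c), $f$ and $f_0$ have the same face functions on compact faces. Since $\De\ne0$, no compact face contains all $n+1$ exponents of $f_0$. So the exponents on a compact face are linearly independent, and $f$ is non-degenerate. By curve selection it has no critical point in $(\C^*)^n$ near $0$.

On the coordinate hyperplanes, $f$ and $f_0$ have the same $1$-jet. At a singular point of $f_0^{-1}(0)$, the values $y^v$ of the monomials of $f_0$ satisfy $\sum y^v\cdot v=0$ and $\sum y^v=0$. By (2.1.1) and $\De\ne0$, they all vanish. Thus $x=0$ and $z_1=0$. The equations $\dd f_0/\dd z_l=0$ then give $z_2=\cdots=z_r=0$. So the singularity is isolated.
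\ms
{\it Step 2: the dimension.} We apply (1.4.2). Given $l$, there is a linear form equal to $1$ on all exponents of $f_0$ except $A_l$, with denominator dividing $a_1\cdots a_rd_0\cdots d_e$. To find it, give $x_i$ the weight $1/d_i$, and solve successively for the weights of $z_1,\dots,z_{l-1}$ and of $z_r,\dots,z_l$. By (a), a face which omits some $A_l$ does not appear in (1.4.2).

There remain the $e+1$ facets $\{\ell_i=1\}$. For such a facet, the quotient of $\Z^n$ by the lattice of vertices has order $a\prod_{k\ne i}d_k$, and ${\rm vol}/{\rm den}$ is the order of the kernel of $\ell_i$ from this quotient to $\Q/\Z$. By (a), the quotient is the direct sum of the cyclic group of (2.1) and the groups of order $d_k$ generated by the $E_k/d_k$ $(k\ne i)$. These orders are coprime, and $\ell_i$ is injective on the latter groups. So the kernel has order $\#C$, and
$$\dim H^\be=(e+1)\,\#C=\dim\La^C.\leqno(2.3.2)$$
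\ms
{\it Step 3: formal periods.} For $c\in C$ and any $w\in\Z^n$, put
$$\Phi_c(w)=\textstyle\sum_{\kk}\pi\,\tau^{-L-\De\rho}\ \in\ \tau^{-\be-\De\rho}\La((\tau^{-1})),$$
where $\kk$ runs over all tuples with exponent $w$. This is well defined by (2.2.1). Write $f=\sum_vu_vy^v$, and attach to each tuple the quantities
$$\xi_{A_l}=c_l+\nu_l+g_l\rho,\qquad\xi_{E_i}=-k_i-\rho/d_i,\qquad\xi_b=-k_b.$$
They satisfy $\sum_v\xi_vv=w$ and $\sum_v\xi_v=L+\De\rho$. The identity $\Gamma(\xi+1)=\xi\Gamma(\xi)$ shows that $\tau u_v\Phi_c(w+v)$ is obtained from $\Phi_c(w)$ by multiplying each summand by $\xi_v$. Hence
$$\tau\sum_vu_v\Phi_c(w+v)\,v=\Phi_c(w)\,w,\qquad\sum_vu_v\Phi_c(w+v)=-\dd_\tau\Phi_c(w).\leqno(2.3.3)$$

Define $\Phi(y^{w-\one}\ddd y)=(\Phi_c(w))_{c\in C}$ for $w\in\Z_{>0}^n$. By the finiteness in (2.2), this extends coefficientwise to $\Omega^n$. The equations (2.3.3) say that
$$\Phi(\ddd\eta)=\tau\Phi(\ddd f\wedge\eta),\qquad\Phi(f\omega)=-\dd_\tau\Phi(\omega).$$
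So $\Phi$ passes to $H''$ and extends to $\G$, transforming $\dd_t$ into $\tau$ and $t$ into $-\dd_\tau$.

Let $\phi:\G\to\La^C$ be the coefficient of $\tau^{-\be-\De\rho}$ in $\Phi$. Then
$$\phi\circ\dd_tt=(\be+\De\rho)\phi,\qquad\phi\bigl(\dd_t^j[y^{w-\one}\ddd y]\bigr)=\bigl(P_{c,\be+j}(w)\bigr)_c.$$
Since levels of terms are positive, $\phi$ kills $\dd_t^{-1}H''$, and hence $V^\ga\G$ for $\ga\gg0$. The quotient $\G/V^\ga\G$ is the direct sum of the generalized eigenspaces of $\dd_tt$, and $\phi$ kills all of them except $H^\be$. The image of $\dd_t^j\Ht''$ in this quotient is stable under $\dd_tt$, so it is the sum of its components. Therefore $\phi(G_jH^\be)=\phi(\dd_t^j\Ht'')$, which is the right-hand side of (2.3.1).

Finally let $c\in C$, and consider a term of any type with exponent $A(c)$ and level $|c|$. Choose $i$ with $k_i\ges0$. Since $\ell_i(A(c))=|c|$, (2.2.1) forces $k_i=0$ and all $k_b=0$. By linear independence the type is $c$ and $\kk=0$. So $\phi(G_jH^\be)$ contains the factor indexed by $c$ when $\be+j\ges|c|$. In particular $\phi:H^\be\to\La^C$ is surjective, and it is bijective by (2.3.2). \qed
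\msn
{\bf 2.4. Large exponents.} The inequalities $w>0$ become simple when the exponents are large. Fix $e,r$, integers $h>\kappa\ges1$ with $q\mid h$ and $q\nmid\kappa$, and real numbers $\bar d_i>1$ with $\bar\De:=1-\sum1/\bar d_i>0$.

By Dirichlet's theorem we can choose successively primes $p_l>ha_1\cdots a_{l-1}$ so that
$$a_l=p_l\equiv-1\ \ (l<r),\qquad a_r=\gcd(\kappa,h)\,p_r\equiv-\kappa,\qquad a_R=hp_R,$$
the congruences being modulo $h$. Modulo $p_l$, the number $S$ is congruent to the sum of its first $l$ summands, which is nonzero and of absolute value less than $p_l$. So $p_l\nmid S$, and
$$\gcd(S,a)=\gcd\bigl(S,h\gcd(\kappa,h)\bigr),\qquad S\equiv r+\kappa\pmod h.\leqno(2.4.1)$$
The congruences also give
$$A(c^*)\in\Z^n\quad\text{for}\quad c^*=(1-1/h,\dots,1-1/h,\,1-\kappa/h).\leqno(2.4.2)$$

Take a sequence of such choices with all $a_l\to\infty$. By the prime number theorem there are distinct primes $d_i>\bar d_ia_R$ with $d_i/a_R\to\bar d_i$. Then (a) holds, and $a_R\De\to\bar\De$.

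We rescale ${\mathbb R}^n$ by dividing the $z_l$-coordinate by $a_l$ and the $x_i$-coordinates by $a_R$. A bar denotes the limit after rescaling. Thus $\bar A_l$ is the unit vector of $z_l$ for $l\les r$, the vector $\bar A_R$ is the sum of the unit vectors of the $x_i$, and $\bar E_i$ is $\bar d_i$ times the unit vector of $x_i$. For a fixed $c$ and a fixed tuple, (2.2.1) becomes
$$L=\bar\ell_i(\bar w)+k_i\bar d_i\bar\De+\textstyle\sum_bk_b(\bar\ell_i(\bar b)-1).\leqno(2.4.3)$$
\msn
{\bf 2.5. Lemma.} {\it Assume that $C$ is nonempty and constant along the sequence. Let $B$ consist of a fixed number of integral vectors $b$, whose limits $\bar b$ exist, have positive coordinates, and satisfy $\bar\ell_i(\bar b)>1$ for all $i$. Fix $L_0$. Then every sufficiently late member of the sequence satisfies {\rm(a), (b), (c)}. Moreover its terms of level at most $L_0$ satisfy $\bar w\ges0$, and two of them with the same $w$ have the same $\bar w$.}
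\msn
{\it Proof.} Conditions (a) and (b) were seen above. For $b\in B$, let $x_i$ be the smallest of the $x$-coordinates of $\bar b$. Then $\bar b$ is a nonnegative combination of the $\bar A_l$ and the $\bar E_k$ $(k\ne i)$, with sum of coefficients $\bar\ell_i(\bar b)>1$. So it exceeds a convex combination of these vectors in every coordinate. This is an open condition, and (c) follows.

For a term of level at most $L_0$ with $k_i\ges0$, (2.2.1) bounds $k_i$, the $k_b$ and the rescaled $w$, uniformly for late members. The other entries of $\kk$ are then bounded too, since the $\bar A_l$ and $\bar E_k$ $(k\ne i)$ form a basis. So only a fixed finite set of tuples can occur. A tuple for which $\bar w$ has a negative coordinate eventually fails to be a term, and tuples with different $\bar w$ eventually have different $w$. \qed

\sect{\S3. Proofs of the main theorems}
We first prove the inequality, then give the two constructions, and finally deduce Theorem~2.
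\msn
{\bf 3.1. Proof of Theorem 1 and Corollary 1.} Let $\be'$ be as in (1.2), and put
$$\ga=\min\{\be'+p\mid F_p\M^{\be'}\ne0\},\qquad p_0=n-\ga-\be\in\Z.$$
The minimum exists by duality, since $\M^\be\ne0$. We have $\ga\ges\at_f$ by (1.1.1) and $F_p\subset G_p$.

By (1.2.2), the complex $K_p(N^m\M^\be)$ is acyclic for $p>p_0$. Surjectivity of its last differential shows that $N^m\M^\be$ is generated over $\D$ by its piece $F_{p_0}$. By (1.2.1) and $F_p\subset G_p$, we get
$$N^m\M^\be=N^mG_{p_0-m}\M^\be.\leqno(3.1.1)$$

Put $Q=\M^\be/G_{j-1}\M^\be$. Since $Q\ne0$ and $N$ is nilpotent, $Q\ne NQ$. So $\de$ is finite by (1.1.2), and
$$G_{j+\de-1}Q\subset NQ.$$
By (1.1.1) we have $N^{m-1}G_jQ\ne0$. As $\de\ges1$, this implies $N^mQ\ne0$. If $p_0-m\les j+\de-1$, then (3.1.1) gives $N^mQ\subset N^{m+1}Q$, which is impossible for nilpotent $N$. Thus $j+\de+m\les p_0$, that is,
$$\al+m+\de\les n-\ga.\leqno(3.1.2)$$
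This proves Theorem~1.

A non-contributing root has $\al>\at_f$ by \cite[Corollary~1.3]{DLY}. Hence $2\at_f<\al+\at_f\les n-2$, which gives the first assertion of Corollary~1. The second follows directly from (1). \qed
\msn
{\bf 3.2. Proof of Theorem 3.} Put
$$R=\Bigl\lceil\frac{q(\al+\de)}{q-1}\Bigr\rceil,\qquad e=n-R,\qquad h=q,\qquad\kappa=(q-1)R-q(\al+\de)+1.$$
Then $R\ges2$ and $1\les\kappa<q$, and $e\ges m$ by (3). The integer $r+\kappa=q(R-\al-\de)$ is prime to $q$. By (2.1.2), (2.4.1) and (2.4.2), we get $C=\{c^*\}$ with $|c^*|=\al+\de$.

Let $I=\{m,\dots,e\}$ and $K=\de+|I|$. Take $\bar d_i=e+1+K(\al+\de)$ for all $i$, so that $\bar d_i\bar\De=K(\al+\de)$. Let $f=f_0+y^b$, where $b$ is the largest integral vector such that
$$A(c^*)+\textstyle\sum_{i\in I}E_i-Kb\ \in\ \Z_{>0}^n.\leqno(3.2.1)$$
Then $\bar\ell_i(\bar b)-1$ equals $\al/K$ for $i\notin I$, and $\al/K+\al+\de$ for $i\in I$. So Lemma~(2.5) applies, with $L_0=\al+\de$.

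Consider a term of level $L<\al+\de$. By (2.4.3), all $k_i\les0$, and so one of them is $0$. The inequality $\bar w\ges0$, read on the corresponding $x_i$-coordinate and on the $z$-coordinates, gives $\nu_l\ges0$ for all $l$. The definition of $L$ now forces $k_b\ges1$. By (2.4.3) again, $k_i<0$ for all $i\in I$. Thus the coefficient is divisible by $\rho^{|I|}$, and
$$L\ges\al+K-k_b,\qquad L\ges k_b\al/K.$$
It follows that $L\ges\al$. Equality holds only if $k_b=K$, $\nu=0$, $k_i=-1$ for $i\in I$, and $k_i=0$ for $i\notin I$. This tuple is a term by (3.2.1), and its coefficient is a unit times $\rho^{|I|}$.

Proposition~(2.3) now gives $H^\be=\La$ and
$$G_{j-1}=0,\qquad G_j=\cdots=G_{j+\de-1}=\rho^{e+1-m}\La,\qquad G_{j+\de}=\La.$$
By (1.1.1) and (1.1.2), the multiplicity is $m$ and the delay is $\de$. \qed
\msn
{\bf 3.3. Proposition.} {\it Let $\al\ges4/3$ be rational and not an integer, and let $m\ges1$. There is a non-degenerate polynomial in $\lfloor\al\rfloor+m+2$ variables with an isolated singularity for which $-\al$ is a root of multiplicity $m$ and delay $1$.}
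\msn
{\it Proof.} Put $R=\lfloor\al\rfloor+2$, $\ep=1/R$, $e=m$, $h=Rq$ and $\kappa=1$. Note that
$$(\al+1)\ep<1,\qquad\al-1\ges\ep,\leqno(3.3.1)$$
with equality in the second only for $\al=4/3$. By (2.4.1), $\gcd(S,a)=R$. So by (2.1.2) and (2.4.2), $C$ consists of the $R$ vectors
$$c(\ga)=(\ga\ep,\dots,\ga\ep)\qquad(\ga\in\al+\Z,\ \ 0<\ga\les\al+1).$$
Write $c=c(\al)$ and $c'=c(\al+1)$.

Take $\bar d_0=1+\ep$ and $\bar d_1=\cdots=\bar d_m>(R+1)(m+\al)$. Then $\bar\De=1/(R+1)-m/\bar d_1$, so that
$$0<\bar d_0\bar\De<\ep,\qquad\bar d_i\bar\De>\al\quad(i\ges1).\leqno(3.3.2)$$
Put
$$b=A(c)-\one,\qquad b'=b+A_R-E_0,\qquad b''=A(c')-4\cdot\one,$$
$$f=f_0+(\al+1)\ep\,y^b+y^{b'}+u\,y^{b''},$$
where $u$ will be chosen later. The three limit vectors have positive coordinates. We have $\bar\ell_i(\bar b)=\al$ and $\bar\ell_i(\bar b'')=\al+1$ for all $i$. Also $\bar\ell_i(\bar b')=\al$ for $i\ges1$, and $\bar\ell_0(\bar b')=\al-\bar d_0\bar\De>1$. So Lemma~(2.5) applies with $L_0=\al$. By (2.4.3) and (3.3.2), every term of level at most $\al$ has $k_i\les0$ for $i\ges1$.

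Two tuples play a special role. The first has $k_b=1$, the second has $k_{b'}=k_0=\nu_R=1$, and all their other entries vanish. We call them the {\it basic pair}. For the type $c(\ga)$, both have exponent $A(c(\ga))-b$ and level $\ga-1$. The sum of their coefficients is a unit times
$$\frac{\ga\ep+\rho/a_R}{1+\rho/d_0}-(\al+1)\ep.\leqno(3.3.3)$$
This is a unit for $\ga=\al$. For $\ga=\al+1$ it is a unit times $\rho$, because $d_0>a_R$ and $(\al+1)\ep<1$.
\ms
{\it Step 1: $P_{c,\al-1}(\one)$ is a unit.} Modulo $\rho$, only terms with all $k_i\ges0$ count, so $k_i=0$ for $i\ges1$. Such a term with exponent $\one$ has $\bar w=0$, as the basic pair does. For $i=1$, (2.4.3) reads
$$\al-1=(k_b+k_{b'})(\al-1)+k_{b''}\al.$$
Hence $k_b+k_{b'}=1$ and $k_{b''}=0$. The equation $\bar w=0$ then leaves only the basic pair, and (3.3.3) applies.
\ms
{\it Step 2: terms of type $c'$ and level $L\les\al$.} Suppose first that $k_{b''}\ges1$. Apply (2.4.3) with an $i$ such that $k_i\ges0$. It gives $L=\al$, $k_{b''}=1$, $k_i=k_b=k_{b'}=0$ and $\bar w=0$. By linear independence all other entries vanish. This is a single term, with exponent $4\cdot\one$, and its coefficient is a unit times $u$.

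Now let $k_{b''}=0$, and put
$$k=k_b+k_{b'},\qquad k'=k_0-k_{b'},\qquad\mu=\nu_R-k_0,\qquad\theta=\bigl((k-1)\al-1\bigr)\ep.$$
By (3.3.1), $\theta>-1$. We have
$$\aligned w&=A(c')+\textstyle\sum_{l\les r}\nu_lA_l+\mu A_R+k'(A_R-E_0)-kb-\sum_{i\ges1}k_iE_i,\\
L&=\al+1+\textstyle\sum_{l\les r}\nu_l+\mu-k-\sum_{i\ges1}k_i.\endaligned\leqno(3.3.4)$$
The coordinates of $\bar w$ for $z_l$, for $x_0$, and for $x_i$ $(i\ges1)$ are respectively
$$\nu_l-\theta,\qquad\mu-\theta-k'\ep,\qquad\mu-\theta+k'-k_i\bar d_i,\leqno(3.3.5)$$
and they are all nonnegative.
\ms
{\it Case A: $k_i=0$ for some $i\ges1$.} Then $\mu-\theta\ges\max(k'\ep,-k')\ges0$. With $p=\lceil\theta\rceil\ges0$, we get $\mu\ges p$ and $\nu_l\ges p$ for $l\les r$. So $L\ges\al+1+Rp-k$, which implies $k\ges Rp+1$. If $k\ges Rp+2$, then
$$Rp\ges R\theta\ges(Rp+1)\al-1>Rp,$$
which is absurd. Hence $k=Rp+1$ and $L=\al$. Moreover $\mu=p$, $\nu_l=p$ for $l\les r$, and $k_i=0$ for all $i\ges1$. The inequality for $\mu-\theta$ becomes
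$$\ep-p(\al-1)\ges\max(k'\ep,-k').$$
By (3.3.1) there are three possibilities.

If $p=k'=0$, we obtain the basic pair, for which $\bar w=\ep\one$.

If $p=0$ and $k'=1$, the $x_0$-coordinate of $w$ is $(1+\ep)a_R+1-d_0$. This is not positive, since $d_0$ exceeds the integer $(1+\ep)a_R$. So there is no such term.

If $p=1$ and $k'=0$, then $\al=4/3$, $R=3$ and $k=4$. In this case (3.3.4) gives $w=4\cdot\one$.
\ms
{\it Case B: $k_i<0$ for all $i\ges1$.} The coefficient is divisible by $\rho$. We have $k_0\ges0$, so $k'\ges-k$. If $k=0$, then (3.3.5) gives $\nu_l,\mu\ges0$ and $L>\al$. Thus $k\ges1$. Let $\Sigma\ges0$ be the sum of the $x_0$-coordinate and the $z$-coordinates of $\bar w$. By (3.3.4), (3.3.5) and (3.3.1),
$$\aligned L&=\Sigma+k(\al-1)+k'\ep-\textstyle\sum_{i\ges1}k_i\\
&\ges\Sigma+k(\al-1-\ep)+1\ \ges\ \Sigma+\al-\ep.\endaligned$$
Hence $L=\al$ and $\Sigma\les\ep$. The basic pair has $\Sigma=1$, so its exponent differs from that of any term in this case.
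\ms
{\it Step 3: conclusion.} By Step~2 there is no term of type $c'$ with level less than $\al$. Choose $u$ so that $P_{c',\al}(4\cdot\one)\in\rho\La$; this gives $u=0$ if $\al>4/3$. Then $P_{c',\al}(w)\in\rho\La$ for all $w$. For $w=A(c')-b$ only the basic pair occurs, and $P_{c',\al}(w)$ generates $\rho\La$ by (3.3.3).

We apply Proposition~(2.3). The submodule $G_{j-1}$ has zero component in the factor $c'$. It contains the factors $c(\ga)$ with $\ga\les\al-1$. By Step~1 it also contains a vector whose $c$-component is a unit. So $G_{j-1}$ is the sum of all factors except $c'$, and
$$H^\be/G_{j-1}=\La,\qquad G_j/G_{j-1}=\rho\La,\qquad G_{j+1}=H^\be.$$
Since $\La=\C[\rho]/(\rho^{m+1})$, the assertion follows from (1.1.1) and (1.1.2). \qed
\msn
{\bf 3.4. Proof of Theorem 2.} For a non-contributing root, Theorem~1 gives $n>\al+m+1$, that is, $n\ges\lfloor\al\rfloor+m+2$.

Suppose that $\al<1$ and $n=m+2$. By (1.1.2) we have $F_0\M^\al\subset G_0\M^\al\subset N\M^\al$, so $F_0\M^\al=0$ by (1.2.1). On the other hand, (3.1.2) gives $\ga\les1-\al$. Thus
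$$F_0\M^\al=0,\qquad F_0\M^{1-\al}\ne0.\leqno(3.4.1)$$
This is impossible for $\al=1/2$. For $\al=1-1/q$ and a non-degenerate polynomial, it contradicts (1.4.1) with $k=q-1$. All the lower bounds are proved.

For the upper bounds, let $q$ be the denominator of $\al$. If $\al<4/3$, we use Theorem~3 with $\de=1$, in three cases.

If $\al<1$ and $\al\ne1-1/q$, then $\al\les1-2/q$. This is (3) for $n=m+2$.

If $\al=1-1/q$, then (3) holds for $n=m+3$.

If $1<\al<4/3$, then $2-\al\in(2/3,1)$ has numerator at least $3$. So $\al\les2-3/q$, which is (3) for $n=m+3$.

If $\al\ges4/3$ is not an integer, we use Proposition~(3.3). If $\al\ges2$ is an integer, we apply that proposition to $\al-1/2$ and add the square of a new variable as in (1.3). The result is a non-degenerate isolated singularity in $\al+m+2$ variables. \qed

\sect{\S4. Example}
Proposition~(2.3) can also be applied directly, with exponents of moderate size.
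\msn
{\bf 4.1. Example.} For
$$f=z^8+z\,x_0^{24}x_1^{24}+x_0^{79}+x_1^{77}+x_0^7x_1^{46}z^2,$$
the number $-1/3$ is a simple root of $b_f(s)$, and $\D f^{-1/3}=\D f^{2/3}$.

Indeed, here $e=r=1$, $S=-7$ and $C=\{(2/3,2/3)\}$, with $A(c)=(16,16,6)$. We have
$$\De=\tfrac7{192}-\tfrac1{79}-\tfrac1{77}>\tfrac1{100},\qquad b=(7,46,2)=\tfrac{41}{192}A_1+\tfrac7{24}A_2+\tfrac{39}{77}E_1.$$
The three coefficients have sum $\ell_0(b)>1$, so (a), (b), (c) hold. Also $\ell_1(b)=\ell_0(b)+39\De>4/3$.

A term of level $1/3$ has $k_0,k_1\les0$ by (2.2.1). If $k_1=0$, then $k_b=0$, $\nu_2\ges0$ and $\nu_1+\nu_2\les-1$. The $z$-coordinate $6+8\nu_1+\nu_2$ of $w$ is then negative, which is excluded. So $k_1<0$ and $k_0=0$. By (2.2.1) for $i=0$, the exponent determines $k_b$, and hence the whole term. There is therefore no cancellation. The tuple with $\nu=0$, $k_0=0$, $k_1=-1$, $k_b=2$ is such a term, with $w=(2,1,2)$. Thus $G_0H^{1/3}=\rho\La$ in $\La=\C[\rho]/(\rho^2)$, as required.
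\msn
{\bf 4.2. Remark.} For $\al=1/2$, Theorem~3 is exact for every delay: multiplicity $m$ and delay $\de\ges1$ occur if and only if $n\ges m+2\de+1$. Indeed, the inclusions $F_{\de-1}\subset G_{\de-1}\subset N\M^{1/2}$ and (1.2.1) give $F_{\de-1}\M^{1/2}=0$ by induction. Hence $\ga\ges\de+1/2$ in (3.1.2).
\msn
{\bf 4.3. Remark.} The only triples $(n,\al,m)$ not decided by Theorem~2 are $(m+2,\,1-1/q,\,m)$ with $q\ges3$. By (3.4.1), a polynomial counterexample for such a triple would have $1/q$ as a jumping number but not $1-1/q$. We do not know whether one exists, even for $n=3$ and $\al=2/3$.

\begin{thebibliography}{GZK}
\bibitem[BH]{BH} L.~Borisov and R.~P.~Horja, Applications of homological mirror symmetry to hypergeometric systems: duality conjectures, arXiv:1308.2238.
\bibitem[BS]{BS} N.~Budur and M.~Saito, Multiplier ideals, $V$-filtration, and spectrum, J. Algebraic Geom. 14 (2005), 269--282.
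\bibitem[DLY]{DLY} D.~Davis, A.~C.~L\H{o}rincz and R.~Yang, Archimedean zeta functions, singularities, and Hodge theory, arXiv:2412.07849.
\bibitem[GZK]{GZK} I.~M.~Gelfand, A.~V.~Zelevinsky and M.~M.~Kapranov, Hypergeometric functions and toral manifolds, Funct. Anal. Appl. 23 (1989), 94--106.
\bibitem[Ho]{Ho} J.~Howald, Multiplier ideals of sufficiently general polynomials, arXiv:math/0303203.
\bibitem[Ko]{Ko} A.~G.~Kouchnirenko, Poly\`edres de Newton et nombres de Milnor, Invent. Math. 32 (1976), 1--31.
\bibitem[LY]{LY} A.~C.~L\H{o}rincz and R.~Yang, Filtrations on $D$-modules and multiplicities of roots of Bernstein-Sato polynomials, arXiv:2609.05215.
\bibitem[Ma]{Ma} B.~Malgrange, Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee, Lecture Notes in Math. 459, Springer, 1975, 98--119.
\bibitem[MP]{MP} M.~Musta\c{t}\u{a} and M.~Popa, Hodge filtration, minimal exponent, and local vanishing, Invent. Math. 220 (2020), 453--478.
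\bibitem[Sa1]{Sa1} M.~Saito, Modules de Hodge polarisables, Publ. RIMS 24 (1988), 849--995.
\bibitem[Sa2]{Sa2} M.~Saito, Duality for vanishing cycle functors, Publ. RIMS 25 (1989), 889--921.
\bibitem[Sa3]{Sa3} M.~Saito, On microlocal $b$-function, Bull. Soc. Math. France 122 (1994), 163--184.
\bibitem[Sa4]{Sa4} M.~Saito, $D$-modules generated by rational powers of holomorphic functions, Publ. RIMS 57 (2021), 867--891.
\bibitem[Sa5]{Sa5} M.~Saito, Length of $D_Xf^{-\alpha}$ in the isolated singularity case, arXiv:2208.08977.
\bibitem[SS]{SS} J.~Scherk and J.~H.~M.~Steenbrink, On the mixed Hodge structure on the cohomology of the Milnor fibre, Math. Ann. 271 (1985), 641--665.
\bibitem[St]{St} J.~Stienstra, GKZ hypergeometric structures, arXiv:math/0511351.
\bibitem[Va]{Va} A.~N.~Varchenko, Zeta-function of monodromy and Newton's diagram, Invent. Math. 37 (1976), 253--262.
\end{thebibliography}
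\end{document}
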